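\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.5cm]{geometry}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newcommand{\md}{\mathrm{d}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\TF}{\mathrm{TF}}
\newcommand{\Geff}{G_{\mathrm{eff}}}

\title{Homogeneous Dynamical Dark Energy in Minimally Modified Gravity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Auxiliary constraints can remove the scalar mode of a dark energy model without changing its FLRW dynamics. In the models studied so far this alters the gravitational constant or gives dust a sound speed. We show that both effects can be avoided. Any number of fields with an arbitrary energy density can be embedded in a theory with two local degrees of freedom, whose equations are Einstein's with an exactly homogeneous dark energy density. On the three-torus with ordinary matter the constraints are non-degenerate everywhere, including at phantom crossing. The Cauchy problem is locally well posed, and without matter small inhomogeneities remain small if the dark energy density has a positive lower bound. We also solve the linear perturbations for a single momentum dependent constraint. For a stable Horndeski model the attainable effective gravitational constants are exactly those which do not exceed its quasi-static value.
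\end{abstract}

\section{Introduction}

Minimally modified gravity (MMG) changes general relativity (GR) without adding a local degree of freedom \cite{LinMuk}. The cuscuton \cite{Cusc,CuscCosmo} and VCDM \cite{VCDM} are the best known examples. Having no scalar mode, they can cross the phantom divide, which K-essence cannot do in a stable way \cite{Vikman}, and they are being used to fit evolving dark energy \cite{HoloVCDM}. Their dark energy has no initial conditions of its own, however. Its evolution is fixed by a potential.

Ganz \cite{Ganz} showed that a dynamical background can be kept if the scalar mode is removed by auxiliary constraints \cite{Yao1} which are trivial on FLRW, see also \cite{GanzLin}. He analysed one constraint without momentum dependence, and a pair of primary constraints. In both cases the linear perturbations hardly depend on the form of the constraints, and dust feels a modified gravitational constant or acquires a sound speed. A single momentum dependent constraint was left open. On generic backgrounds the gravitational waves were found to have a non-standard dispersion relation.

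The possible constraint structures have since been classified \cite{Yao2}. Sangtawee, De Felice and Karwan \cite{SDK} removed an ambiguity of the four-constraint theory by using Laplacians of the multipliers. They stress that the counting of degrees of freedom rests on a rank condition, which has to be checked throughout the relevant phase space. A different route to stable phantom crossing keeps a scalar mode on small scales \cite{FG}. We are not aware of a model with a dynamical dark energy background and two local degrees of freedom for which the rank condition has been established everywhere, or for which the non-linear Cauchy problem has been solved.

In this paper we construct such models. We require the dark energy fields, their momenta and the mean curvature to be constant on each slice. This works for any number of fields and any energy density, and it needs no unitary gauge. The fields obey their FLRW equations exactly in an arbitrarily inhomogeneous universe. Dust has no sound speed, there is no slip, the gravitational constant on small scales is Newton's, and gravitational waves are luminal on every background. We then solve the case left open in \cite{Ganz}. The insensitivity found there does not persist. The perturbations depend on one function of the constraint, and the choice made in our models is the one for which this function vanishes.

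Several ingredients are known. The constant mean curvature (CMC) constraint is used in VCDM and in \cite{AGM}, and it generates the volume preserving conformal transformations of shape dynamics \cite{GGK}. Variables attached to whole leaves of a foliation were studied by Smolin \cite{Smolin} and Magueijo \cite{Mag1,Mag2}. In the latter models the local Hamiltonian constraint is lost and an additional matter component appears, whereas we keep this constraint. Along each solution our dark energy acts like a cuscuton whose potential has been selected by the initial data.

We introduce the idea for quintessence in section \ref{sec:toy}. Section \ref{sec:mmg} contains the general construction and its non-linear properties. Section \ref{sec:eft} treats the linear perturbations, and we conclude in section \ref{sec:concl}. Existence and stability are proved in appendix \ref{app}. The signature is $(-+++)$ and $8\pi G=1$. The slices are closed and connected, $\av{f}$ is the volume average over a slice, and $D^2=D_kD^k$.

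\section{Toy model}\label{sec:toy}

We write the metric and its momentum as
\begin{align}
\md s^2&=-N^2\md t^2+h_{ij}(\md x^i+N^i\md t)(\md x^j+N^j\md t),\\
\pi^{ij}&=\frac{\sqrt h}{2}\Big(A^{ij}-\frac23\tau h^{ij}\Big),\qquad h_{ij}A^{ij}=0 .
\end{align}
In GR, $\tau$ and $A_{ij}$ are the trace and the traceless part of $K_{ij}=(\dot h_{ij}-2D_{(i}N_{j)})/2N$. Let $\varphi$ be a scalar field with momentum $\sqrt h\,\Pi$ and energy density $\sigma=\frac12\Pi^2+V(\varphi)$. We consider
\begin{align}
H_T&=\int\md^3x\,\Big[N\sqrt h\,\mathcal C+N^k\mathcal H_k+\sqrt h\big(\lambda D^2\tau+\lambda_\varphi D^2\varphi+\chi D^2\Pi\big)\Big],\label{HT}\\
\mathcal C&=\frac12A_{ij}A^{ij}-\frac13\tau^2-\frac12R+\rho_m+\sigma .\label{C}
\end{align}
Here $R$ is the spatial curvature, $\mathcal H_k$ generates spatial diffeomorphisms of all fields, and $\rho_m$ is the matter density. The multipliers $\lambda$, $\lambda_\varphi$ and $\chi$ force $\tau$, $\varphi$ and $\Pi$ to depend only on time. These constraints are trivial on FLRW but not at linear order, as required in \cite{Ganz}. We have omitted the gradient energy of $\varphi$, since it vanishes on the constraints together with its first variation.

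\subsection{Lagrangian formulation}

Eliminating the momenta gives the local Lagrangian
\begin{align}
\mathcal L=\frac{\sqrt hN}{2}\big(\mathcal K_{ij}\mathcal K^{ij}-\mathcal K^2+R\big)
+\sqrt h\Big[\frac{(\dot\varphi-N^k\partial_k\varphi-D^2\chi)^2}{2N}-NV-\lambda_\varphi D^2\varphi\Big]+\mathcal L_m,
\end{align}
where $\mathcal K_{ij}=K_{ij}+h_{ij}D^2\lambda/2N$. The action is invariant under spatial diffeomorphisms and under $t\to f(t)$.

\subsection{Evolution of the field}

Varying $\Pi$ and $\varphi$, and using the constraints, we find
\begin{align}
\dot\varphi=N\frac{\partial\sigma}{\partial\Pi}+D^2\chi,\qquad
\frac{\partial_t(\sqrt h\,\Pi)}{\sqrt h}-\Pi D_kN^k=-N\frac{\partial\sigma}{\partial\varphi}-D^2\lambda_\varphi .
\end{align}
Let $a^3$ be the volume of the slice. The averages of these equations are
\begin{align}
\dot\varphi=\av N\frac{\partial\sigma}{\partial\Pi},\qquad
\frac{1}{a^3}\frac{\md}{\md t}(a^3\Pi)=-\av N\frac{\partial\sigma}{\partial\varphi}.\label{avg}
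\end{align}
The remaining parts are Poisson equations for $\chi$ and $\lambda_\varphi$ with sources of zero mean, so they can always be solved. These two multipliers enter no other equation, because the metric variation of $D^2$ annihilates a constant. Choosing time so that $\av N=1$ we obtain $\ddot\varphi+3(\dot a/a)\dot\varphi+V'=0$. No symmetry of the metric has been assumed, and $\dot\varphi$ may pass through zero.

\section{Minimally modified gravity models}\label{sec:mmg}

\subsection{Construction with auxiliary constraints}

We now take $n$ pairs $(\varphi^A,\Pi_A)$ and an arbitrary smooth function $\sigma(\varphi,\Pi)$ in \eqref{HT}, with multipliers for each pair. The derivation of \eqref{avg} is unchanged. Matter is minimally coupled, without derivative couplings. We denote by $\rho_m$, $J_i$ and $S_{ij}$ its energy density, momentum density and stress in the frame of the slices, and $S=h^{ij}S_{ij}$.

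The $\lambda$ term equals $\int\mu\,(\pi+\sqrt h\,\bar\tau)$, where $\mu=-D^2\lambda$ has zero mean and $\bar\tau$ is the constant value of $\tau$. On the constraints we may keep $\mu$ and $\bar\tau$ fixed when we vary it. It then adds to the time evolution the terms
\begin{align}
\delta_\mu h_{ij}=\mu h_{ij},\qquad \delta_\mu A^i{}_j=-\frac32\mu A^i{}_j,\qquad \delta_\mu\tau=0 .
\end{align}
It follows that $\delta_\mu R=-\mu R-2D^2\mu$. At fixed canonical matter variables $\delta(\sqrt h\rho_m)=-\frac12\sqrt h\,S^{ij}\delta h_{ij}$, so $\delta_\mu\rho_m=-\frac12(3\rho_m+S)\mu$. Eliminating $R$ with $\mathcal C\approx0$ we get $\delta_\mu\mathcal C\approx-L\mu$, where
\begin{align}
L=-D^2+\mathcal V,\qquad
\mathcal V=A_{ij}A^{ij}+\varepsilon+\frac12(\rho_m+S),\qquad
\varepsilon(t)=\frac{\tau^2}{3}-\sigma .\label{L}
\end{align}

There are two more contributions to the evolution. The term $N\sqrt h\,\mathcal C$ is the Hamiltonian of GR with a cosmological constant $\sigma$. It preserves $\mathcal C\approx0$ apart from the explicit change of $\sigma$, and by the Raychaudhuri equation it gives $\dot\tau=-LN$. The term $\sqrt h\,\Pi_A\dot\varphi^A$ of the action changes only $\tau$, at the rate $-\frac32\Pi_A\dot\varphi^A$. Altogether
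\begin{align}
\dot{\mathcal C}\approx\dot\sigma+\tau\,\Pi_A\dot\varphi^A-L\mu,\qquad
\dot\tau\approx-LN-\frac32\Pi_A\dot\varphi^A .\label{cons0}
\end{align}
Since $\av\mu=0$, the volume obeys $3\dot a/a=\tau\av N$. Equation \eqref{avg} then gives $\dot\sigma=-\tau\,\Pi_A\dot\varphi^A$, and the first two terms of $\dot{\mathcal C}$ cancel. The momentum constraint is preserved by spatial covariance. Hence the only consistency conditions left are
\begin{align}
L\mu=0,\quad \av\mu=0,\qquad\qquad LN=c(t),\label{cons}
\end{align}
where $c$ is some spatial constant.

\subsection{Absence of degenerate points}\label{sec:regular}

Let us assume that the slices admit no metric of positive scalar curvature. This holds for the three-torus \cite{SY}. For the matter we assume
\begin{align}
\rho_m\ge0,\qquad \rho_m+S\ge0,\label{EC}
\end{align}
as is the case for dust and radiation. No energy condition is imposed on $\sigma$. The Hamiltonian and momentum constraints read
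\begin{align}
R=A_{ij}A^{ij}+2\rho_m-2\varepsilon,\qquad D^jA_{ij}=-J_i .\label{ID}
\end{align}
If $\varepsilon$ were negative, $R$ would be positive everywhere. Therefore
\begin{align}
\varepsilon\ge0,\qquad \mathcal V\ge0\label{pos}
\end{align}
on the whole constraint surface.

If $\mathcal V$ does not vanish identically, $L$ is positive definite. Then $\mu=0$ and $N=c\,L^{-1}1$, and $L^{-1}1>0$ by the strong maximum principle. If $\mathcal V\equiv0$, the conditions \eqref{cons} give $\mu=0$, $c=0$ and a constant $N$. So \emph{at every point of the constraint surface $\mu$ vanishes and there is a unique lapse with $\av N=1$, which is positive}. No further constraint arises. The only free functions are the shift, the choice of time, and constant parts of the multipliers which drop out of the action.

The degrees of freedom can be read off from \eqref{ID}. These are the constraints of GR without dark energy on a slice of constant mean curvature $\sqrt{3\varepsilon}$. For a given sign of $\tau$, an initial datum of our theory is therefore a CMC datum of GR together with $2n$ numbers $(\varphi^A,\Pi_A)$ satisfying $\sigma+\varepsilon\ge0$. Besides matter there are two local and $n$ global degrees of freedom.

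\subsection{Equations of motion}

From now on we set $\av N=1$ and define
\begin{align}
H=\frac{\dot a}{a}=\frac\tau3,\qquad \mathcal W=\Pi_A\frac{\partial\sigma}{\partial\Pi_A}.
\end{align}
As $\mu=0$, the metric equations follow from the Einstein--Hilbert and matter actions plus $\int\sqrt h\,(\mathcal W-N\sigma)$, with $\mathcal W(t)$ and $\sigma(t)$ held fixed. The full non-linear equations are thus $K=3H(t)$ and
\begin{gather}
G_{\mu\nu}=T^m_{\mu\nu}+\frac{\mathcal W}{N}\big(g_{\mu\nu}+n_\mu n_\nu\big)-\sigma g_{\mu\nu},\label{Einstein}\\
\dot\varphi^A=\frac{\partial\sigma}{\partial\Pi_A},\qquad
\dot\Pi_A+3H\Pi_A=-\frac{\partial\sigma}{\partial\varphi^A},\label{ODE}
\end{gather}
where $n^\mu$ is the unit normal. Dark energy is a perfect fluid with homogeneous density $\sigma$ and pressure $\mathcal W/N-\sigma$.

On FLRW we recover the unconstrained model with $\rho_{\rm de}+p_{\rm de}=\mathcal W$. This covers K-essence, several fields and phantom fields. If $\sigma$ depends on a single $\Pi$ only, then $\Pi\propto a^{-3}$, so any history $\rho_{\rm de}(a)$ can be realised. The operator $L$ does not contain $\mathcal W$, and nothing happens to the constraints at the phantom divide $\mathcal W=0$.

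The lapse is two derivatives smoother than $A_{ij}$ and enters the evolution only through lower order terms (appendix \ref{app:reduced}). Gravitational waves therefore travel on the light cone of $g_{\mu\nu}$ on every background.

\subsection{Inhomogeneous expansion}\label{sec:nonlinear}

Averaging $LN=c$ gives $c=\av{\mathcal VN}$. From \eqref{cons0} we have $\dot H=-c/3-\mathcal W/2$, while $\dot\sigma=-3H\mathcal W$. Consequently $\dot\varepsilon=-2Hc$, or
\begin{align}
\frac{\md}{\md t}(a^2\varepsilon)=-2Ha^2\Big\langle N\Big(A_{ij}A^{ij}+\frac{\rho_m+S}{2}\Big)\Big\rangle .
\end{align}
The dark energy has dropped out of the right hand side. With \eqref{pos} we find that, for as long as the solution exists and expands,
\begin{align}
0\le3H^2-\sigma\le\frac{a(t_0)^2}{a(t)^2}\,\big(3H^2-\sigma\big)\big|_{t_0}.\label{nohair}
\end{align}
This holds for inhomogeneities of any size. It says that $1-\Omega_{\rm de}$ falls at least as fast as $\dot a^{-2}$. For constant $\sigma$ it is the monotonicity of the reduced Hamiltonian of Fischer and Moncrief \cite{FM,FK,MM}, which we see extends to arbitrary dark energy.

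Appendix \ref{app} proves two further statements on the three-torus. We use the gauge $N^k=0$, $\av N=1$ and Sobolev spaces $H^s$ with integer $s\ge4$.
\begin{itemize}
\item \emph{Existence.} Let matter be absent or consist of barotropic perfect fluids with positive density, $p\ge0$ and $0<\md p/\md\rho\le1$. Every solution of the constraints with $h_{ij}\in H^{s+1}$ and the other fields in $H^s$ has a unique development for a short time. It depends Lipschitz continuously on the data in the norm with one derivative less.
\item \emph{Stability.} Let matter be absent, and let $\mathcal E$ be the squared distance from flat FLRW defined in \eqref{energy}. There are constants $\mathcal E_0$ and $C$, independent of the function $\sigma$, with the following property. If $\mathcal E(0)\le\mathcal E_0e^{-C\eta_*}$, the solution exists up to conformal time $\eta_*$ and obeys $\mathcal E(\eta)\le\mathcal E(0)e^{C\eta}$, for as long as $H\ge0$ and the numbers $(a,\varphi,\Pi)$ stay in a compact part of their domain.
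\end{itemize}
Suppose that $H(0)>0$ and $\sigma\ge\sigma_0>0$ along the solution. By \eqref{pos} we have $H\ge\sqrt{\sigma_0/3}$, so the entire future lies within $\eta_*=\sqrt{3/\sigma_0}/a(0)$. For small data the shear then decays as $1/a$ and the spatial curvature as $1/a^2$. The evolution can only end through the homogeneous variables, as in a big rip. This applies to quintessence with $V\ge\sigma_0$. It also applies to the phantom field $\sigma=-\frac12\Pi^2+V$ with $\sigma(0)>0$, for which $\dot\sigma=3H\Pi^2\ge0$.

\section{Effective field theory}\label{sec:eft}

Let us return to the setting of \cite{Ganz}, a scalar-tensor model in unitary gauge coupled to dust of density $\rho$ on flat FLRW. We set $N=1+\delta N$, $N_i=\partial_i\psi$, $h_{ij}=a^2e^{2\zeta}\delta_{ij}$ and $q=k^2/a^2$. The dust variables are the velocity potential, $u_i=\partial_iv$, and $\Delta=\delta\rho/\rho+3\zeta$. The quadratic Lagrangian is \cite{GLPV,LMNV}
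\begin{align}
\frac{\mathcal L}{a^3}={}&M^2\Big[\frac{q^2\psi^2}{3}-\frac{1+\alpha_L}{3}\delta K^2+2\alpha_BH\delta N\delta K+\frac{\alpha_K}{2}H^2\delta N^2\Big]+\mathcal Fq\zeta^2+2\mathcal Gq\zeta\,\delta N\nonumber\\
&-\rho\Big[\Delta\dot v+(\Delta-3\zeta)\delta N+\frac q2v^2-q\psi v\Big],
\end{align}
where $\delta K=3(\dot\zeta-H\delta N)+q\psi$, $\mathcal F=M^2(1+\alpha_T)$ and $\mathcal G=M^2(1+\alpha_H)$. We leave out operators with more spatial derivatives, such as $\delta R^2$, and assume $\mathcal G\ne0$ and $\alpha_L\ne-1$. As usual $\alpha_M=\md\ln M^2/\md\ln a$.

The momentum of $\zeta$ is $-2a^3\kappa$, with $\kappa=M^2[(1+\alpha_L)\delta K-3\alpha_BH\delta N]$. This is the perturbation of $\tau=-\pi/\sqrt h$. (A total derivative in the action can shift it by a multiple of $\delta R=4q\zeta$, which only relabels the constraints below.) We pass to first order form and solve for the shift, $M^2q\psi=\kappa-\frac32\rho v$. The result is
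\begin{align}
\frac{\mathcal L}{a^3}=-2\kappa\dot\zeta-\rho\Delta\dot v+(2y-\rho\Delta)\delta N+\frac m2\delta N^2-\ell\kappa^2+\mathcal Fq\zeta^2+\frac{\rho}{M^2}\kappa v-\frac\rho2Qv^2,\label{first}
\end{align}
where
\begin{gather}
y=\theta\kappa+\hat Q\zeta,\qquad \hat Q=\mathcal Gq+\frac32\rho,\qquad Q=q+\frac{3\rho}{2M^2},\\
\theta=H\Big(1+\frac{\alpha_B}{1+\alpha_L}\Big),\qquad
m=M^2H^2\Big(\alpha_K+\frac{6\alpha_B^2}{1+\alpha_L}\Big),\qquad
\ell=\frac{\alpha_L}{3M^2(1+\alpha_L)} .
\end{gather}

\subsection{One constraint with momentum dependence}

As in \cite{Ganz} we take the constraint to be a total divergence, so that the background value of its multiplier drops out, and its linear part to be built from $R$ and $\tau$. It then reads $b_1\zeta+b_2\kappa=0$, where $b_1$ and $b_2$ are polynomials in $q$ with time dependent coefficients. Unless it coincides with $y=0$, it is solved by
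\begin{align}
\kappa=z_ky,\qquad \hat Q\zeta=(1-\theta z_k)y,\qquad z_k=\frac{b_1}{\theta b_1-\hat Qb_2}.
\end{align}
A constraint without momentum dependence has $z_k=1/\theta$. The CMC constraint has $z_k=0$.

We insert this into \eqref{first}. For $f=a^3z_k$ and $g=(1-\theta z_k)/\hat Q$, the term $-2fy\,\partial_t(gy)$ equals $(\dot fg-f\dot g)y^2$ up to a total derivative. Using $\partial_t\hat Q+3H\hat Q=q(\dot{\mathcal G}+H\mathcal G)$ we obtain
\begin{gather}
\frac{\mathcal L}{a^3}=-\rho\Delta\dot v+(2y-\rho\Delta)\delta N+\frac m2\delta N^2+ey^2+\frac{\rho z_k}{M^2}yv-\frac\rho2Qv^2,\\
e=-\ell z_k^2+\frac{q}{\hat Q^2}\Big[\mathcal F(1-\theta z_k)^2+(\dot{\mathcal G}+H\mathcal G)z_k(1-\theta z_k)\Big]+\frac{\dot z_k+\dot\theta z_k^2}{\hat Q}.
\end{gather}
If $\Lambda=2-me$ does not vanish, the auxiliary variables are
\begin{align}
\delta N=-\frac\rho\Lambda\Big(e\Delta+\frac{z_kv}{M^2}\Big),\qquad
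y=\frac\rho\Lambda\Big(\Delta+\frac{mz_kv}{2M^2}\Big).
\end{align}
The two remaining equations are $\dot v=\beta v+(\rho e/\Lambda)\Delta$ and $\dot\Delta=Pv-\beta\Delta$, where
\begin{align}
\beta=\frac{\rho z_k}{M^2\Lambda},\qquad P=Q-\frac{\rho mz_k^2}{2M^4\Lambda}.
\end{align}
Eliminating $v$ gives an equation valid on all scales,
\begin{align}
\ddot\Delta-\frac{\dot P}{P}\dot\Delta-\Big[\frac{\rho eP}{\Lambda}+\beta^2-\dot\beta+\beta\frac{\dot P}{P}\Big]\Delta=0 .\label{exact}
\end{align}

For the small scale limit we assume that the rational function $z_k$ stays finite, $z_k=z(t)+\mathcal O(1/q)$, and that $2+m\ell z^2\ne0$. The first condition fails only if the leading terms of $\theta b_1-\hat Qb_2$ are tuned to cancel. Then $P=q+\mathcal O(1)$, and $\Delta$ agrees at leading order with the comoving density contrast $\Delta-3\zeta-3Hv$.

\subsubsection*{Propagating solution}

Since $e\to-\ell z^2$, dust has the sound speed
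\begin{align}
c_s^2=\frac{\rho\,\ell z^2}{2+m\ell z^2}.
\end{align}
For $z=1/\theta$ this is the result of \cite{Ganz}. It vanishes if and only if $\alpha_Lz=0$. A constraint with $z=0$ thus keeps dust cold even outside the beyond Horndeski class.

\subsubsection*{Non-propagating solution}

If $\alpha_L\equiv0$ or $z\equiv0$, then $e=\mathcal O(1/q)$ and $\Lambda\to2$. Equation \eqref{exact} becomes $\ddot\Delta+2H\dot\Delta=\frac12\Geff\,\rho\Delta$ with
\begin{align}
\Geff=\frac{\mathcal F(1-\theta z)^2+(\dot{\mathcal G}+H\mathcal G)z(1-\theta z)}{\mathcal G^2}
+\frac{\dot z+\dot\theta z^2}{\mathcal G}+\frac{H(1+\alpha_M)z-\dot z}{M^2}+\frac{\rho z^2}{2M^4}.\label{Geff}
\end{align}
Again $z=1/\theta$ reproduces \cite{Ganz}. The Bardeen potentials are $\Phi=\delta N+\dot\psi$ and $\Psi=-\zeta-H\psi$. From $\dot v=-\delta N$, $\dot\Delta=q(v-\psi)$ and $y\simeq\rho\Delta/2$ we find
\begin{align}
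-q\Phi=\frac12\Geff\,\rho\Delta,\qquad
-q\Psi=\frac12\Big(\frac{1-\theta z}{\mathcal G}+\frac{Hz}{M^2}\Big)\rho\Delta .
\end{align}
For $z=0$ and $\alpha_T=\alpha_H=0$ both potentials are those of GR with Planck mass $M$, whatever the other parameters are.

For Horndeski models, $\alpha_L=\alpha_H=0$, the derivative $\dot z$ cancels in \eqref{Geff}. Completing the square we get
\begin{align}
M^2\Geff=1+\alpha_T+\frac{2\xi^2}{\mathcal N}-\frac{\mathcal N}{2}\Big(Hz+\frac{2\xi}{\mathcal N}\Big)^2,\label{parabola}
\end{align}
where $\xi=\alpha_B(1+\alpha_T)+\alpha_T-\alpha_M$ and
\begin{align}
\mathcal N=-\frac{2}{H^2}\Big[(1+\alpha_T)\theta^2-H(1+\alpha_M)\theta+\dot\theta+\frac{\rho}{2M^2}\Big].
\end{align}
In the unconstrained model $\mathcal N$ is $\alpha_K+6\alpha_B^2$ times the squared sound speed of the scalar, and $1+\alpha_T+2\xi^2/\mathcal N$ is the quasi-static value of $M^2\Geff$ \cite{GLMV}. So \emph{if the original model is stable, $\mathcal N>0$, a constraint with finite $z$ can only weaken gravity, and every smaller value of $\Geff(t)$ corresponds to some $z(t)$}. For K-essence,
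\begin{align}
\Geff=\frac\Phi\Psi=1-\frac12(\rho_{\rm de}+p_{\rm de})z^2 .
\end{align}
The value $z=1/H$ gives the modification found in \cite{GanzLin,Ganz}. Unless dark energy is a cosmological constant, Newton's law is recovered only for $z=0$.

\subsection{Non-linear form of the constraint}

Every function $z(t)$ is realised by a constraint which commutes with itself, as the construction of \cite{Yao1} requires. Related linear combinations were proposed there. We take
\begin{align}
C=\sqrt h\,D^2(c_1R+c_2\tau),\qquad c_1=\frac{\mathcal Gz}{4},\qquad c_2=\theta z-1,
\end{align}
for which $z_k\to z$. On the constraint $c_1R+c_2\tau$ equals a constant $F$, and the smeared constraint has the same gradient as $\int\mu\,(c_1\sqrt hR-c_2\pi-F\sqrt h)$ with $\mu$ and $F$ fixed. The $\pi$ terms commute with each other. The cross terms in the bracket of two such functionals are proportional to
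\begin{align}
\int\md^3x\sqrt h\,\mu\Big[c_1\Big(\frac R2\mu'-2D^2\mu'\Big)-\frac32F\mu'\Big]-(\mu\leftrightarrow\mu')=0 .
\end{align}

The non-linear theory also singles out $z=0$. For K-essence the secondary constraint is an equation for the lapse with principal part
\begin{align}
\big[2c_1(K^{ij}-Kh^{ij})+c_2h^{ij}\big]D_iD_jN,
\end{align}
where $K_{ij}=A_{ij}+\frac13\tau h_{ij}$. If $c_1\ne0$, it ceases to be elliptic at large enough shear. For $c_2=0$, the toy model of \cite{Ganz}, this happens once two principal expansion rates add up to zero.

\subsection{Homogeneous dark energy}

For $k\ne0$ the Lagrangian $\sqrt h(\mathcal W-N\sigma)$ of section \ref{sec:mmg} is linear in the lapse. Hence $M=1$, all $\alpha_i$ vanish and $z_k=0$. It follows that $P=Q>0$, so there is no ghost at any scale, and \eqref{exact} reduces to
\begin{align}
\ddot\Delta+H\,\frac{4q+9\rho}{2q+3\rho}\,\dot\Delta-\frac{\rho q}{2q+3\rho}\,\Delta=0 .
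\end{align}
This is the equation of $\Lambda$CDM on CMC slices. Dark energy enters only through $H(t)$, as is known for the cuscuton and related models \cite{CuscCosmo,IK}. On small scales $c_s=0$ and $\Geff=1$. Since \eqref{Einstein} has no anisotropic stress, $\Phi=\Psi$ on all scales.

\section{Conclusion}\label{sec:concl}

We have shown that a dynamical dark energy background in MMG requires neither a modified gravitational constant nor a sound speed for dust. Constraining the dark energy fields, their momenta and the mean curvature to be homogeneous gives Einstein's equations with two local degrees of freedom, for any energy density and any number of fields. Positivity of the single operator \eqref{L} makes the constraints regular everywhere, and it is also the basis of the bound \eqref{nohair} and of the existence theorem.

For one momentum dependent constraint we have obtained the exact linear equation. Its small scale limit depends on one function $z(t)$ and contains the momentum independent constraints as a special case. For stable Horndeski models \eqref{parabola} gives the full range of $\Geff$.

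Our non-linear results need closed slices without positive scalar curvature. The existence proof does not cover dust, and the stability proof does not include matter. For large data the foliation may end after a finite time. In particular, the pressure $\mathcal W/N-\sigma$ grows where the lapse collapses, so the formation of black holes deserves a separate study.

\appendix
\section{Cauchy problem}\label{app}

We treat the theory as an elliptic-hyperbolic system, as Andersson and Moncrief did for GR \cite{AM}. The auxiliary vector below follows the BSSN formulation \cite{SN,BS}.

\subsection{Reduced system}\label{app:reduced}

Let $h_{ij}=a^2\gamma_{ij}$, $B_{ij}=A_{ij}/a$ and $\nu=N-1$. A prime denotes $a\,\partial_t$, the derivative in conformal time $\eta$. In this subsection indices, the traceless part $\TF$ and $\nabla$ refer to $\gamma_{ij}$. The equations are
\begin{gather}
\gamma_{ij}'=2NB_{ij}+2aH\nu\gamma_{ij},\label{eg}\\
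B_{ij}'=-aH(2+\nu)B_{ij}+2NB_{ik}B^k{}_j+\big(\nabla_i\nabla_jN-NR_{ij}+NS_{ij}\big)^{\TF},\label{eB}\\
-\nabla^2N+\Big[|B|^2+a^2\Big(3H^2-\sigma+\frac{\rho_m+S}{2}\Big)\Big]N=a^2c,\qquad \av N=1.\label{eN}
\end{gather}
They are supplemented by $\dot a=aH$, $\dot H=-c/3-\mathcal W/2$, \eqref{ODE} and the fluid equations. The latter are symmetric hyperbolic \cite{CB}. Written for the density and $u_i$, they do not contain $\dot N$.

For $V_i=\gamma^{kl}(\partial_k\gamma_{li}-\frac12\partial_i\gamma_{kl})$ we have $R_{ij}=-\frac12\gamma^{kl}\partial_k\partial_l\gamma_{ij}+\partial_{(i}V_{j)}$ up to terms quadratic in $\partial\gamma$. Equation \eqref{eg} gives
\begin{align}
V_i'=2N\nabla^kB_{ki}+r_i,\qquad
r_i=-aH\partial_i\nu+2B_{ik}\nabla^kN+2N\big(B_{ij}V^j-B^{kl}\Gamma_{ikl}\big),
\end{align}
where $\Gamma_{ikl}=\gamma_{ij}\Gamma^j_{kl}$. We introduce an independent vector $Y_i$ by
\begin{align}
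Y_i'=r_i-2aNJ_i,\qquad Y_i=V_i\ \text{ initially},\label{eY}
\end{align}
and replace $R_{ij}$ in \eqref{eB} by $R_{ij}+\nabla_{(i}Z_{j)}$, where $Z_i=Y_i-V_i$. By the momentum constraint every solution of the theory solves this reduced system with $Z_i=0$.

Next we promote $d_{lij}=\partial_l\gamma_{ij}-\gamma_{li}Y_j-\gamma_{lj}Y_i$ to an independent variable. It evolves according to \eqref{eg} and \eqref{eY}, and we use it to eliminate $\partial\gamma$ everywhere. We also allow $B_{ij}$ to have a trace, replacing it by $B_{ij}^{\TF}$ on all right hand sides and in \eqref{eN}, except in the first term of \eqref{eB}. The trace of $B_{ij}$ and the defining relation of $d_{lij}$ then obey homogeneous linear ordinary differential equations, so both constraints are preserved. Apart from the fluid and from derivatives of $N$, the only derivative terms are
\begin{align}
B_{ij}'=\frac N2\big(\gamma^{kl}\partial_kd_{lij}\big)^{\TF}+\dots,\qquad
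d_{lij}'=2N\big(\partial_lB_{ij}\big)^{\TF}+\dots .
\end{align}
They are symmetric with respect to $|B|^2+\frac14|d|^2$, and their non-zero characteristic speeds are those of light.

Let $U$ collect $\gamma$, $Y$, $d$, $B$, the fluid variables and $(a,H,\varphi,\Pi)$. The coefficients of \eqref{eN} are algebraic in $U$. For $U\in H^r$ with $r\ge2$, the map $(N,c)\mapsto(LN-c,\av N)$ is Fredholm of index zero from $H^{r+2}\times\mathbb R$ to $H^r\times\mathbb R$, and it depends smoothly on $U$. It is injective at the initial data. Indeed, $LN=c$ and $\av N=0$ imply $\int\sqrt h\,NLN=0$, so $N=0$ by \eqref{pos}. Hence on a small $H^{s-1}$ ball around the data, $U\mapsto(N,c)$ is Lipschitz into $H^{s+1}\times\mathbb R$, and $N>0$ by section \ref{sec:regular}. Differentiating \eqref{eN} once shows that $\|N\|_{s+2}$ is bounded on this ball in terms of $\|U\|_s$.

Thus $N$ and its first two derivatives behave like undifferentiated functions of $U$. The reduced system is symmetric hyperbolic, with coefficients and sources that are bounded in $H^s$ on bounded sets and Lipschitz in $H^{s-1}$. These are the only properties used in the standard iteration \cite{Kato,Majda}. One freezes coefficients and sources and solves the linear system. For a short time the linear energy estimate bounds the iterates in $H^s$, keeps them in the ball, and makes the iteration a contraction in $H^{s-1}$. This gives a unique solution and Lipschitz dependence in $H^{s-1}$. The solution can be continued while the same bounds hold.

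\subsection{Propagation of the constraints}

By \eqref{eg} the volume of $\gamma_{ij}$ is constant, and the resulting spacetime has $K_{ij}=A_{ij}+Hh_{ij}$. The dark energy tensor in \eqref{Einstein} is conserved. The two conservation laws are $\dot\sigma+3H\mathcal W=0$ and $D_i(\mathcal W/N)+(\mathcal W/N)D_i\ln N=0$, and both hold. Therefore the difference $E_{\mu\nu}$ of the two sides of \eqref{Einstein} is conserved as well.

Set $E=E_{\mu\nu}n^\mu n^\nu$ and $I_i=-E_{\mu i}n^\mu=-(D^jA_{ij}+J_i)$. Equation \eqref{eN} together with the equation for $\dot H$ is the Raychaudhuri equation, which states $E+h^{ij}E_{ij}=0$. With the modified equation \eqref{eB} and with \eqref{eY} we obtain
\begin{align}
E_{ij}=-D_{(i}Z_{j)}+\frac13\big(D^kZ_k-E\big)h_{ij},\qquad \dot Z_i=2NI_i .
\end{align}
Let $\simeq$ denote equality up to terms linear in $E$, $I_i$, $Z_i$ and $D_jZ_i$. Conservation gives $\dot E\simeq-ND^iI_i$ and $\dot I_i\simeq-ND^jE_{ij}$. In terms of $X=E+\frac12D^kZ_k$ and $P_{ji}=D_jZ_i+\frac23Xh_{ij}$ this becomes
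\begin{align}
\dot Z_i\simeq0,\qquad \dot X\simeq0,\qquad \dot I_i\simeq\frac N2D^jP_{ji},\qquad \dot P_{ji}\simeq2ND_jI_i .
\end{align}
After an integration by parts, the time derivative of $\int\sqrt h\,(|Z|^2+X^2+|I|^2+\frac14|P|^2)$ is bounded by a multiple of the same integral. It vanishes initially, and hence at all times. So $E_{\mu\nu}=0$, which completes the proof of existence.

\subsection{Stability}

Without matter we define
\begin{align}
\mathcal E=\sum_{|\alpha|\le s}\int\md^3x\,\Big[|\partial^\alpha(\gamma-\delta)|^2+|\partial^\alpha Y|^2+|\partial^\alpha B|_\gamma^2+\frac14|\partial^\alpha d|_\gamma^2\Big].\label{energy}
\end{align}
Suppose that $\mathcal E$ is small. By \eqref{ID}, $a^2\varepsilon=\frac12\av{|B|^2-R(\gamma)}$ is small too. The lapse equation reads
\begin{align}
-\nabla^2\nu+\big(|B|^2+a^2\varepsilon\big)\nu=\text{const}-|B|^2,\qquad\av\nu=0 .
\end{align}
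It is a small perturbation of the flat Poisson equation, so $\|\nu\|_{s+2}\le C\|B\|_s^2$.

The dark energy enters the evolution of $(\gamma,Y,d,B)$ explicitly only through the spatial constant $aH$. The terms containing $aH$ are the damping $-2aHB_{ij}$ and terms proportional to $\nu$ or $\partial\nu$. The latter, and the corresponding part of $\gamma_{ij}'$ in the norms, contribute at most $CaH\mathcal E^{1/2}\|B\|_s^2$ to $\mathcal E'$. All other terms either belong to the symmetric principal part or vanish on flat data, and they contribute at most $C\mathcal E$. For $H\ge0$ we arrive at
\begin{align}
\mathcal E'\le C\mathcal E-aH\big(1-C\mathcal E^{1/2}\big)\|B\|_s^2\le C\mathcal E ,
\end{align}
provided $\mathcal E\le2\mathcal E_0$, where $\mathcal E_0$ and $C$ depend only on $s$. If $\mathcal E(0)\le\mathcal E_0e^{-C\eta_*}$, Gronwall's inequality gives $\mathcal E\le\mathcal E_0$ up to $\eta_*$, so the proviso is never violated. Finally, $3H^2=\sigma+\varepsilon$ is bounded when $(a,\varphi,\Pi)$ stay in a compact set, and the solution can be continued as claimed.

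\end{document}
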